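# A short proof of completeness for concurrent Kleene algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axioms of concurrent Kleene algebra (CKA) are complete for downward-closed series-parallel pomset languages. The known proofs construct a syntactic downward closure and then invoke the completeness theorem for bi-Kleene algebra. We give a direct proof that consists of two structural inductions and uses no earlier completeness theorem. It also yields the syntactic closure.

## 1. The theorem

Fix a finite alphabet $\Sigma$. *Terms* are given by

$$e,f ::= 0 \mid 1 \mid a\in\Sigma \mid e+f \mid e\cdot f \mid e\parallel f \mid e^*.$$

Write $e\le f$ for $e+f\equiv f$. Provable equality $\equiv$ is the least congruence satisfying the following axioms, which are those of [2].

- $(+,\cdot,0,1)$ is an idempotent semiring, and $(+,\parallel,0,1)$ is a commutative one.
- *Star:* $1+ee^*\equiv e^*$, and $e+fg\le g$ implies $f^*e\le g$.
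- *Exchange:* $(e\parallel f)(g\parallel h)\le (eg)\parallel(fh)$.

A *pomset* is a finite $\Sigma$-labelled poset, taken up to isomorphism. We write $1$ for the empty pomset and $a$ for a single point labelled $a$. The pomset $U\parallel V$ is the disjoint union of $U$ and $V$. The pomset $U\cdot V$ is the disjoint union with all of $U$ placed below all of $V$. The *series-parallel* pomsets are those generated from $1$ and the letters by these two products.

The *language* $L(e)$ is defined by $L(0)=\emptyset$, $L(1)=\{1\}$ and $L(a)=\{a\}$, reading $+$ as union, both products pointwise, and star as the union of all sequential powers.

Write $U\sqsubseteq V$ if $U$ and $V$ can be represented on the same labelled set so that the order of $U$ contains that of $V$. For any pomset $U$, write $U\models e$ ("$U$ satisfies $e$") if $U\sqsubseteq V$ for some $V\in L(e)$. The CKA semantics of $e$ is

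$$[\![e]\!]=\{U \text{ series-parallel} : U\models e\}.$$

In particular $L(e)\subseteq[\![e]\!]$.

**Theorem.**

**(A) Completeness.** For all terms $e,f$, we have $e\le f$ if and only if $[\![e]\!]\subseteq[\![f]\!]$. Hence $e\equiv f$ if and only if $[\![e]\!]=[\![f]\!]$, and the languages $[\![e]\!]$ form the free CKA over $\Sigma$.

**(B) Closure.** From any term $f$ one can compute a term $f{\downarrow}$ with $f{\downarrow}\equiv f$ and $L(f{\downarrow})=[\![f]\!]$.

### Previous proofs

CKA was introduced by Hoare, Möller, Struth and Wehrman [1]. The star-free case of (A) is due to Gischer [8]. Completeness and the existence of closures were proved by Laurence and Struth [4] and, independently, by Kappé, Brunet, Silva and Zanasi [2], who gave an explicit algorithm. As in those results, our terms have no parallel star.

Both proofs first construct closures. They then deduce (A) from the completeness of bi-Kleene algebra (BKA), the system without exchange [3]. That theorem in turn rests on the completeness of Kleene algebra [9].

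The closure construction in [4] uses automata and congruences of finite index. The one in [2] uses:

- two splitting relations, each with a finiteness, a domination and a density lemma;
- a finiteness lemma for iterated remainders;
- an auxiliary "preclosure";
- a linear system built from all of these, inside a nested induction on width and term structure.

Later treatments [5, 6, 7] regard exchange as a hypothesis added to BKA, and they keep or import this reduction. I know of no earlier proof that avoids it.

### What is new

The theorem is known; the contribution is the proof. To show $e\le f$, we treat the two sides differently.

1. From $f$ we build a finite set $Q$ of test terms that contains $f$ (Lemma 3).
2. We cut $e$ into finitely many *pure* terms (Lemma 4). If even one pomset of a pure term satisfies a test in $Q$, then the whole term is provably below that test.

Part (A) follows at once. Part (B) follows by cutting up a term that denotes all series-parallel pomsets up to a given width. The proof of (A) uses no closure, preclosure or notion of width, and it assumes neither BKA nor Kleene algebra completeness. Everything needed is proved below.

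Several ingredients have precedents. Lemma 3 condenses the splitting idea of [2] and Gischer's interpolation lemma [8]. The star case of Lemma 4 adapts the transition-monoid argument that Kappé [10] uses for ordinary Kleene algebra; see also Kozen and Silva [11]. The new step is to run that argument separately at each star, with pure terms in the role of letters, so that it never has to look inside a parallel product. The proof of (B) echoes the theorem of Lodaya and Weil [13] that recognisable languages of bounded width are series-rational.

## 2. Two standard lemmas

The operations $+$, $\cdot$ and $\parallel$ are monotone. The star axioms give

$$g^n\le g^*,\qquad g^*g^*\le g^*,\qquad 1^*\equiv 1.$$

The first follows by unfolding, the second from $g^*+gg^*\le g^*$, and the third from $1+1\cdot1\le1$.

Throughout, $\circ$ stands for either $\cdot$ or $\parallel$. Subsets of a pomset carry the induced order and labels. Parts of a partition may be empty.

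**Lemma 1.**

(a) No pomset satisfies $0$, and the only pomset satisfying $\alpha\in\{1\}\cup\Sigma$ is $\alpha$ itself. Moreover:

- $U\models g+h$ iff $U\models g$ or $U\models h$;
- $U\models gh$ iff $U=A\cdot B$ with $A\models g$ and $B\models h$;
- $U\models g\parallel h$ iff $U$ can be partitioned into subsets $A\models g$ and $B\models h$, with no condition on the order between them;
- $U\models g^*$ iff $U=U_1\cdots U_n$ for some $n\ge0$, with every $U_i\models g$.

(b) (Soundness.) If $e\le f$ and $U\models e$, then $U\models f$.

(c) If $\alpha\in\{1\}\cup\Sigma$ and $\alpha\models e$, then $\alpha\le e$.

*Proof.* (a) Suppose $V_1\circ V_2$ is represented on the same labelled set as $U$. Let $A$ and $B$ be the subsets of $U$ that carry $V_1$ and $V_2$. The order of $U$ contains that of $V_1\circ V_2$ exactly when the orders of $A,B$ contain those of $V_1,V_2$ and, for the sequential product, all of $A$ lies below all of $B$. This gives the two product clauses, and the star clause follows by iteration. The rest is immediate.

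(b) By (a), the map $e\mapsto\{U:U\models e\}$ is a homomorphism into the sets of pomsets, with $\parallel$ interpreted by the partition clause. In this algebra both products are associative, have unit $\{1\}$ and distribute over arbitrary unions. The parallel product is commutative, and star is the union of powers. So the semiring and star axioms hold. For exchange, if $V$ is partitioned into $A,B$ and $W$ into $C,D$, then $V\cdot W$ is partitioned into $A\cdot C$ and $B\cdot D$.

(c) Induct on $e$. Constants, letters and sums are immediate. In a partition of $\alpha$, one part is $\alpha$ and the others are $1$. So the induction hypothesis and the unit laws give $\alpha\le g\circ h$ when $e=g\circ h$. In the same way they give $\alpha\le g^n\le g^*$, for some $n$, when $e=g^*$. ∎

By a *Kleene algebra* we mean a structure satisfying those of our axioms that do not mention $\parallel$. We use two: the terms modulo $\equiv$, and the sets of pomsets. The next lemma is classical [12, 9].

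**Lemma 2.** For a finite system of inequalities

$$b_j+\sum_{k=1}^n m_{jk}X_k\le X_j\qquad(1\le j\le n),$$

one can construct regular expressions in the coefficients whose values form the least solution in every Kleene algebra.

*Proof.* Induct on $n$; the case $n=0$ is trivial. Write the last inequality as $c+m_{nn}X_n\le X_n$, where $c=b_n+\sum_{k<n}m_{nk}X_k$. For fixed $X_1,\dots,X_{n-1}$, the star axioms say that its least solution is $X_n=m_{nn}^*c$. Substituting this into the other inequalities gives a system of the same form in $n-1$ unknowns.

Every solution of the old system restricts to a solution of the new one. Every solution of the new system extends to a solution of the old one by $X_n=m_{nn}^*c$. Since $c$ is monotone in the unknowns, the least solution extends to the least solution. ∎

## 3. A finite set of tests

A term $p$ *splits over* a set $Q$ of terms if, for both products $\circ$ and all pomsets $A,B$ with $A\circ B\models p$, there are $r,s\in Q$ such that

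$$A\models r,\qquad B\models s,\qquad r\circ s\le p .$$

A *splitting set* is a finite set $Q$ of terms that contains $1$ and all of whose members split over $Q$.

**Lemma 3.** Every term belongs to a splitting set.

*Proof.* By soundness we may identify provably equal terms. When checking that a member $p$ of a set containing $1$ splits, we may assume that $A$ and $B$ are nonempty. Otherwise $(r,s)=(1,p)$ or $(p,1)$ works.

We induct on the term. If it is $0$, $1$ or a letter, then together with $1$ it forms a splitting set, because no pomset with two or more points satisfies either member.

A union of two splitting sets is a splitting set. So for the inductive step we may assume that the immediate subterms lie in a common splitting set $P$.

**Sum.** For $g,h\in P$, the set $P\cup\{g+h\}$ is a splitting set. Indeed, a pomset satisfying $g+h$ satisfies $g$ or $h$, and both terms are below $g+h$.

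**Parallel product.** We show that $\{p_1\parallel p_2: p_1,p_2\in P\}$ is a splitting set. It contains $1\parallel 1\equiv1$. Let $A\circ B\models p_1\parallel p_2$, and partition $A\circ B$ into $U_1\models p_1$ and $U_2\models p_2$. Since $U_i=(A\cap U_i)\circ(B\cap U_i)$, there are $r_i,s_i\in P$ with

$$A\cap U_i\models r_i,\qquad B\cap U_i\models s_i,\qquad r_i\circ s_i\le p_i .$$

Then $A\models r_1\parallel r_2$ and $B\models s_1\parallel s_2$, and

$$(r_1\parallel r_2)\circ(s_1\parallel s_2)\le(r_1\circ s_1)\parallel(r_2\circ s_2)\le p_1\parallel p_2 .$$

The first inequality is exchange when $\circ$ is sequential. It is associativity and commutativity when $\circ$ is parallel.

**Star and sequential product.** We show that, for any fixed $t\in P$,

$$P\cup\{p\,t^*q : p,q\in P\}$$

is a splitting set. This covers both cases, since $g^*\equiv 1\,g^*\,1$ and $gh\equiv g\,1^*h$.

Let $A\circ B\models p\,t^*q$. Then $A\circ B=U_0\cdots U_n$ with $n\ge1$ and $U_i\models t_i$, where $(t_0,\dots,t_n)=(p,t,\dots,t,q)$.

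*Suppose $\circ$ is parallel.* The comparability graph of $A\parallel B$ is disconnected, whereas a sequential product with at least two nonempty factors has a connected one. So some $U_k$ equals $A\parallel B$, and all other $U_i$ are empty. By Lemma 1(c), $1\le t_i$ for $i\ne k$. Hence $t_k\le t_0\cdots t_n\le p\,t^*q$, and the pair $r,s\in P$ obtained by splitting $t_k$ works.

*Suppose $\circ$ is sequential.* Let $U_k$ be the first factor that meets $B$. The earlier factors lie in $A$. The later ones lie in $B$, because $B$ is upward closed. Since $(A\cap U_k)\cdot(B\cap U_k)=U_k\models t_k$, there are $r',s'\in P$ with $A\cap U_k\models r'$, $B\cap U_k\models s'$ and $r's'\le t_k$. Take

$$(r,s)=\begin{cases}(r',\ s't^*q)&\text{if }k=0,\\ (p\,t^*r',\ s't^*q)&\text{if }0<k<n,\\ (p\,t^*r',\ s')&\text{if }k=n.\end{cases}$$

Both terms lie in our set, $A\models r$, $B\models s$, and $rs\le p\,t^*q$. The middle case uses $t^*t\,t^*\le t^*$. ∎

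## 4. Cutting a term into pure terms

Fix a splitting set $Q$. Call a term $x$ *pure* if $L(x)\neq\emptyset$ and, for every $p\in Q$,

$$\text{if some }U\in L(x)\text{ satisfies }p,\text{ then }x\le p .$$

**Lemma 4.** Every term $e$ has a *decomposition*: a finite list of pure terms $x_1,\dots,x_n$ with

$$e\le x_1+\dots+x_n\qquad\text{and}\qquad L(e)=L(x_1)\cup\dots\cup L(x_n).$$

*Proof.* Induct on the term. For $0$ take the empty list. The term $1$ and the letters are pure by Lemma 1(c). For a sum, concatenate the two lists.

**Products.** By distributivity it suffices to show that $x\circ y$ is pure whenever $x$ and $y$ are. Its language is nonempty. Suppose $A\in L(x)$, $B\in L(y)$ and $A\circ B\models p\in Q$. Choose $r,s\in Q$ with $A\models r$, $B\models s$ and $r\circ s\le p$. Purity gives $x\le r$ and $y\le s$, so $x\circ y\le p$.

**Star.** Let $x_1,\dots,x_n$ decompose $e$. We decompose $e^*$ by grouping the products of the $x_i$ according to how they act on $Q$. Define relations on $Q$ by

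$$R_i=\{(p,q)\in Q\times Q: x_iq\le p\}.$$

For a word $w=i_1\dots i_m$ over $\{1,\dots,n\}$, put $x_w=x_{i_1}\cdots x_{i_m}$ and $R_w=R_{i_1}\cdots R_{i_m}$, composing relations from left to right. The empty word gives the term $1$ and the identity relation $I$. The relations $R_w$ form a monoid $M$, which is finite because $Q$ is.

We first observe:

$$\text{if } U\in L(x_w)\text{ and }U\models p\in Q,\text{ then }(p,q)\in R_w\text{ for some }q\text{ with }1\le q. \tag{1}$$

For the empty word take $q=p$, using Lemma 1(c). For $w=iv$, write $U=A\cdot B$ with $A\in L(x_i)$ and $B\in L(x_v)$. Choose $r,s\in Q$ with $A\models r$, $B\models s$ and $rs\le p$. Purity gives $x_i\le r$, so $(p,s)\in R_i$. Induction on the word, applied to $B$ and $s$, now gives (1).

For each $S\in M$, consider the following system in unknowns $(X_R)_{R\in M}$:

$$1\le X_S,\qquad x_i\,X_{RR_i}\le X_R\quad(R\in M,\ 1\le i\le n). \tag{$E_S$}$$

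Adding up inequalities with the same right-hand side puts it in the form of Lemma 2. Let the terms $(y^S_R)_{R\in M}$ be the least solution given by that lemma. We show that the terms $y^S_I$, for $S\in M$, decompose $e^*$.

*Step 1: the languages.* Read $(E_S)$ in sets of pomsets, with $L(x_i)$ in place of $x_i$. The sets $X_R=\bigcup\{L(x_w): RR_w=S\}$ form a solution. By induction on $w$, they are contained in every solution. So Lemma 2 gives

$$L(y^S_I)=\bigcup\{L(x_w):R_w=S\}. \tag{2}$$

These languages are nonempty, and their union over $S\in M$ is $L(e^*)$.

*Step 2: each $y^S_I$ is pure.* Suppose some $U\in L(y^S_I)$ satisfies $p\in Q$. Put

$$X_R=\sum\{q:(p,q)\in R\}.$$

By (2) and (1), $1\le X_S$. If $q'$ is a summand of $X_{RR_i}$, there is a $q$ with $(p,q)\in R$ and $(q,q')\in R_i$, so $x_iq'\le q\le X_R$. Thus $(X_R)$ solves $(E_S)$, and leastness gives $y^S_I\le X_I=p$.

*Step 3: $e^*\le y$, where $y=\sum_{S\in M}y^S_I$.* For $S,T\in M$, the family $X_R=y^{TS}_{TR}$ solves $(E_S)$, because the required inequalities

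$$1\le y^{TS}_{TS},\qquad x_i\,y^{TS}_{TRR_i}\le y^{TS}_{TR}$$

are among those of $(E_{TS})$. Leastness gives $y^S_I\le y^{TS}_T$. Taking $T=R_i$, we obtain

$$x_i\,y^S_I\ \le\ x_i\,y^{R_iS}_{R_i}\ \le\ y^{R_iS}_I\ \le\ y,$$

where the middle inequality belongs to $(E_{R_iS})$. Summing over $i$ and $S$ gives $ey\le y$. Also $1\le y^I_I\le y$. So $1+ey\le y$, and the star rule gives $e^*\le y$. ∎

## 5. Proof of the theorem

Fix a splitting set $Q$ containing $f$, by Lemma 3.

**(A)** If $e\le f$, then $[\![e]\!]\subseteq[\![f]\!]$ by soundness. Conversely, suppose $[\![e]\!]\subseteq[\![f]\!]$, and let $x_1,\dots,x_n$ decompose $e$. Each $L(x_i)$ is a nonempty subset of $L(e)\subseteq[\![f]\!]$, so $x_i\le f$ by purity. Hence

$$e\le x_1+\dots+x_n\le f .$$

**(B)** The *width* of a pomset is the size of its largest antichain. Widths add under $\parallel$, combine by maximum under $\cdot$, and do not increase when order is added. So every member of $[\![f]\!]$ has width at most $k$, the number of occurrences of letters in $f$. Define

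$$u_0=1,\qquad u_{j+1}=\Big(\sum_{a\in\Sigma}a+(u_j\parallel u_j)\Big)^* .$$

A series-parallel pomset is a sequential product of letters and of pomsets $V\parallel W$ with $V,W$ nonempty and series-parallel. Such $V$ and $W$ have smaller width than the whole pomset. By induction on $j$, therefore, $L(u_j)$ contains every series-parallel pomset of width at most $j$. In particular $[\![f]\!]\subseteq L(u_k)$.

Let $x_1,\dots,x_n$ decompose $u_k$, and put

$$f{\downarrow}=\sum\{x_i: x_i\le f\}.$$

Every $U\in[\![f]\!]$ lies in some $L(x_i)$, and then $x_i\le f$ by purity. Together with soundness, this gives

$$[\![f]\!]\subseteq L(f{\downarrow})\subseteq[\![f{\downarrow}]\!]\subseteq[\![f]\!].$$

So these sets are equal, and $f{\downarrow}\equiv f$ by (A).

All the constructions are explicit once we can decide $\le$, which occurs in the definitions of $R_i$ and $f{\downarrow}$. To decide $g\le h$, search simultaneously for a derivation and for a pomset in $[\![g]\!]\setminus[\![h]\!]$. The relation $\models$ is decidable by Lemma 1(a), since empty factors can be dropped in the star clause. By (A), exactly one search succeeds. Hence $f{\downarrow}$ is computable. ∎

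## 6. Remarks

**Proof search can be avoided.** The proof of Lemma 3 produces an explicit finite list of inequalities $r\circ s\le p$ that suffices for all splittings. Pick any $U_i\in L(x_i)$, and redefine $R_i$ as the set of pairs $(p,s)$ for which some listed inequality $rs\le p$ has $U_i\models r$. By purity and soundness, $U_i\models r$ is equivalent to $x_i\le r$. So $(p,s)\in R_i$ still implies $x_is\le p$, and (1) holds with the same proof. These are the only properties of $R_i$ that we used. Likewise, the test $x_i\le f$ in (B) can be replaced by $U_i\models f$.

**The same proof gives completeness of BKA.** Drop the exchange law and read $U\models e$ as $U\in L(e)$. The parallel clause of Lemma 1(a) then requires $U=A\parallel B$.

The only step that needs a new argument is the single use of exchange, in Lemma 3. There we now have $A\cdot B=U_1\parallel U_2$ with $A$ and $B$ nonempty. By connectedness one $U_i$, say $U_2$, is empty. Then $1\le p_2$, so a splitting of $p_1$ serves for $p_1\parallel p_2$.

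Lemma 4 and the proof of (A) then show that $L(e)\subseteq L(f)$ implies $e\le f$ without exchange. This is the Laurence–Struth theorem [3] for terms without parallel star, the result that [2] takes as its starting point.

## References

1. C. A. R. Hoare, B. Möller, G. Struth, I. Wehrman. Concurrent Kleene algebra. *CONCUR* 2009.
2. T. Kappé, P. Brunet, A. Silva, F. Zanasi. Concurrent Kleene algebra: free model and completeness. *ESOP* 2018, 856–882. arXiv:1710.02787.
3. M. R. Laurence, G. Struth. Completeness theorems for bi-Kleene algebras and series-parallel rational pomset languages. *RAMiCS* 2014.
4. M. R. Laurence, G. Struth. Completeness theorems for pomset languages and concurrent Kleene algebras. arXiv:1705.05896, 2017.
5. T. Kappé. *Concurrent Kleene Algebra: Completeness and Decidability.* PhD thesis, University College London, 2020.
6. T. Kappé, P. Brunet, A. Silva, J. Wagemaker, F. Zanasi. Concurrent Kleene algebra with observations: from hypotheses to completeness. *FoSSaCS* 2020. arXiv:2002.09682.
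7. L. Mulder, D. Pous, J. Wagemaker. Continuous algebras with hypotheses. *CONCUR* 2026. arXiv:2605.18450.
8. J. L. Gischer. The equational theory of pomsets. *Theoretical Computer Science* 61, 1988.
9. D. Kozen. A completeness theorem for Kleene algebras and the algebra of regular events. *Information and Computation* 110(2), 1994, 366–390.
10. T. Kappé. An elementary proof of the FMP for Kleene algebra. *Fundamenta Informaticae* 195. arXiv:2212.10931.
11. D. Kozen, A. Silva. Left-handed completeness. *Theoretical Computer Science* 807, 2020.
12. J. H. Conway. *Regular Algebra and Finite Machines.* Chapman and Hall, 1971.
13. K. Lodaya, P. Weil. Series-parallel languages and the bounded-width property. *Theoretical Computer Science* 237, 2000.
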